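\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\subset}{\subseteq}
\def\F{\mathbb{F}}
\def\E{\mathbb{E}}
\DeclareMathOperator{\cl}{cl}

\title[Closures of sumsets]{A polynomial Bogolyubov theorem for the low-degree closure of a sumset}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that if $A \subset \F_p^n$ has density $\alpha$, then there is a subspace of codimension at most
\[ C_D \log_p(1/\alpha) \]
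on which every polynomial of degree at most $D$ that vanishes on $A-A$ also vanishes. The dependence on $\alpha$ is optimal. For degrees up to half the size of the field we prove a version over the algebraic closure with a constant independent of $D$.

Over $\F_2$, the polynomial Bogolyubov conjecture is equivalent to a statement of the same kind with $D$ of order $\log(1/\alpha)$ and boundedly many summands. We do not reach that range, and the conjecture is not proved here.
\end{abstract}

\maketitle

\parindent 0mm
\parskip 4mm

\section{Introduction}

This paper is about large subspaces in sums of a few copies of a subset of $\F_p^n$, and about what happens when the sumset is replaced by the smallest set containing it that is cut out by equations of low degree. We take these in order.

\subsection*{Subspaces in sumsets}

Let $A \subset \F_2^n$ have density $\alpha$, and write $kA$ for its $k$-fold sumset. Building on the almost-periodicity method of Croot and Sisask \cite{CS}, Sanders \cite{sanders} showed that $4A$ contains a subspace of codimension $O(\log^4(2/\alpha))$. Schoen and Sisask \cite{SS} used these ideas to obtain Behrend-shape bounds for $x+y+z=3w$. They closed their paper by comparing $2A$, $3A$ and $4A$, and pointed to two unknowns: the right power of the logarithm, and the number of summands needed to attain it.

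Since then, Kelley and Meka \cite{KM} have obtained polylogarithmic codimension in $3A$. For $4A$ the exponent has been lowered to $3$ by Fei \cite{fei} and by Hosseini, Kelley and Lovett \cite{HKL}, and the latter authors obtain the exponent $2$ for $8A$. The expected exponent is $1$.

\begin{conjecture}[Polynomial Bogolyubov]\label{conj:PB}
There are constants $k$ and $C$ such that, for every $A \subset \F_2^n$ of density $\alpha$, the set $kA$ contains an affine subspace of codimension at most $C\log(2/\alpha)$.
\end{conjecture}

This implies the polynomial Freiman--Ruzsa conjecture, which is now a theorem \cite{GGMT}, but it remains open itself. The bounds above say nothing once $\log(1/\alpha)$ exceeds $\sqrt n$. Two summands are certainly not enough: Green's version \cite{green} of Ruzsa's niveau sets has density at least $1/4$, and its sumset contains no affine subspace of codimension less than $c\sqrt n$.

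\subsection*{Closures of sumsets}

Following Nie and Wang \cite{NW}, for $S \subset \F_p^n$ we write $\cl_D(S)$ for the set of common zeros in $\F_p^n$ of all the polynomials of degree at most $D$ that vanish on $S$. Our main result is that, after taking this closure, the conjectured exponent holds with only two summands.

\begin{theorem}\label{thm:main}
Let $p$ be a prime, let $D \geq 1$, and let $A \subset \F_p^n$ have density $\alpha > 0$. Then $\cl_D(A-A)$ contains a subspace of codimension at most
\[ C_D \log_p(1/\alpha), \qquad \text{where } C_D = 2D^4(2D^2)^D. \]
\end{theorem}

If $A$ is a subspace then $\cl_D(A-A) = A$, so the bound is optimal up to the value of $C_D$. It is non-trivial for sets as small as $p^{(1-\theta)n}$, with $\theta>0$ depending only on $D$.

For comparison, take $p=2$. A non-zero polynomial of degree $D$ on an affine subspace is non-zero on at least a proportion $2^{-D}$ of it, so one can prove a statement of this type by finding a coset that lies almost entirely in $A+A$. With \cite[Theorem 2]{HKL} this gives an affine subspace of codimension $O_D(\log^3(2/\alpha))$, the best bound we know of in the literature.

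The theorem passes to distinct summands, and has a consequence in communication complexity.

\begin{corollary}\label{cor:AB}
If $A, B \subset \F_p^n$ have densities $\alpha, \beta > 0$, then $\cl_D(A+B)$ contains an affine subspace of codimension at most $C_D \log_p(1/\alpha\beta)$.
\end{corollary}

\begin{corollary}\label{cor:xor}
Let $f : \F_2^n \to \F_2$ have degree at most $D$, and suppose that $\{(x,y) : f(x+y)=1\}$ is a union of at most $2^r$ product sets. Then every $z$ with $f(z)=1$ lies in an affine subspace of codimension at most $C_D r$ on which $f=1$.
\end{corollary}

The closest earlier results that we know are those of Tsang, Wong, Xie and Zhang \cite{TWXZ} and of Zhang \cite{zhang}. They bound the parity decision tree depth of a function of bounded degree in terms of the logarithm of its Fourier $\ell^1$-norm, and in \cite{zhang} the bound is linear. Our hypothesis concerns just one sumset on which the function is constant.

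\subsection*{Larger degrees}

The constant $C_D$ grows quickly. Over larger fields one can do much better.

\begin{theorem}\label{thm:large}
Let $q$ be a power of $p$, let $K$ be an algebraic closure of $\F_q$, and let $1 \leq D < q$. Let $A \subset \F_q^n$ have density $\alpha > 0$, and put $\kappa = \log(1/\alpha)/\log(q/D)$.
\begin{enumerate}
\item There is a connected algebraic subgroup of $K^n$, of codimension at most $\kappa$, on which every polynomial over $K$ of degree at most $D$ that vanishes on $A-A$ also vanishes.
\item If $q=p$, then $\cl_D(A-A)$ contains a subspace of $\F_p^n$ of codimension at most $D^2\kappa$.
\end{enumerate}
\end{theorem}

The reason for caring about closures is that, in high enough degree, they are absorbed by a few more summands.

\begin{proposition}\label{prop:absorb}
Let $A \subset \F_2^n$ have density $\alpha > 0$ and let $D \geq 4\log_2(2/\alpha)$. Then, for every $S \subset \F_2^n$, the set $S+4A$ contains a translate of $\cl_D(S)$.
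\end{proposition}

Thus Conjecture \ref{conj:PB} is equivalent to the same assertion with $kA$ replaced by $\cl_D(kA)$, where $D = \lceil 4\log_2(2/\alpha) \rceil$. Our theorems fall short of this: Theorem \ref{thm:main} is useless for such $D$, and Theorem \ref{thm:large} does not apply. In particular, we do not improve the known bounds for subspaces in $kA$ itself, or for Roth-type problems.

The proofs use neither Fourier analysis nor almost-periodicity. For Theorem \ref{thm:main} we regard the cubes in $A$ as points over an extension field, enclose them in a variety of small codimension, take a tangent space, and descend to $\F_p$. Each of these steps has a precedent in work on tensor ranks: field extensions in \cite{CY}, tangent spaces in \cite{AKZ, CM}, and descent in \cite{derksen, KP}. We do not need the recent linear comparison of partition rank and analytic rank \cite{CY2}.

Section \ref{section:prelim} collects the tools. Theorem \ref{thm:main} and its corollaries are proved in Section \ref{section:bounded}, Theorem \ref{thm:large} in Section \ref{section:large}, and Proposition \ref{prop:absorb} in Section \ref{section:absorb}. Section \ref{section:remarks} contains some remarks on the limits of the results.

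\section{Notation and preliminaries}\label{section:prelim}

Throughout, $K$ is an algebraic closure of $\F_p$. A \emph{variety} is a Zariski closed subset of $K^N$, not necessarily irreducible, and its dimension is the largest dimension of a component.

\subsection*{Differences and cubes}
For a function $P$ on a vector space $V$ over $\F_p$, put $\Delta_u P(x) = P(x+u)-P(x)$. We say that $P : V \to \F_p$ has \emph{order at most $j$} if all its $(j+1)$-fold differences vanish. A polynomial of degree at most $j$ has this property. If $P$ has order at most $j$, then
\[ d^jP(u_1,\ldots,u_j) := \Delta_{u_1}\cdots\Delta_{u_j}P(x) \]
is independent of $x$ and is a multilinear form on $V^j$. The restriction of $P$ to a subspace $V'$ has order at most $j-1$ precisely when $d^jP$ vanishes on $(V')^j$.

We say that $(u_1,\ldots,u_m) \in V^m$ \emph{spans a cube in $A$} if there is an $x$ such that $x+\sum_{i \in S}u_i \in A$ for all $S \subset [m]$.

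\begin{lemma}\label{lemma:cubes}
If $A \subset V$ has density $\alpha$, then at least a proportion $\alpha^{2^m}$ of the elements of $V^m$ span a cube in $A$.
\end{lemma}
\begin{proof}
Let $\delta(u_1,\ldots,u_m)$ be the density of the set of admissible $x$. Then $\E_{u_m}\delta(u_1,\ldots,u_m) = \delta(u_1,\ldots,u_{m-1})^2$, so $\E\,\delta \geq \alpha^{2^m}$ by Cauchy--Schwarz and induction. Since $\delta \leq 1$, the claim follows.
\end{proof}

\subsection*{Two facts about varieties}
The first is a standard consequence of B\'ezout's inequality.

\begin{lemma}\label{lemma:count}
Let $X \subset K^N$ be a non-empty variety of codimension $c$, defined by polynomials of degree at most $D$. Then $|X \cap \F_q^N| \leq (D/q)^c q^N$.
\end{lemma}
\begin{proof}
We choose $f_1,\ldots,f_c$ in the linear span of the defining polynomials so that the zero set $Y_i$ of $f_1,\ldots,f_i$ has pure codimension $i$. This is possible because, for $i<c$, no component of $Y_i$ lies in $X$, and so a general element of the span vanishes identically on none of them. By B\'ezout's inequality, the degrees of the components of $Y_c \supseteq X$ sum to at most $D^c$.

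It remains to note that an irreducible variety of dimension $s$ and degree $\Delta$ has at most $\Delta q^s$ points in $\F_q^N$. This follows by induction on $s$, on slicing with the $q$ hyperplanes $x_i=a$, $a \in \F_q$, for a coordinate $x_i$ that is not constant on the variety.
\end{proof}

The second is where subspaces come from.

\begin{lemma}\label{lemma:tangent}
Let $X \subset K^N$ be a non-empty variety of codimension $c$. There is a linear subspace $L \leq K^N$ of codimension $c$ on which every homogeneous polynomial that vanishes on $X-X$ also vanishes.
\end{lemma}
\begin{proof}
Let $x$ be a smooth point of a component $X_0$ of codimension $c$, and let $L$ be the tangent space to $X_0$ at $x$. Given $v \in L$, smoothness provides a formal arc $x(t) = x+tv+O(t^2)$ in $X_0$, with coordinates in $K[[t]]$. If $T$ is homogeneous of degree $j$ and vanishes on $X-X$, then $y \mapsto T(y-x)$ lies in the ideal of $X_0$. Hence
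\[ 0 = T(x(t)-x) = t^jT(v)+O(t^{j+1}), \]
and so $T(v)=0$.
\end{proof}

\subsection*{Descent}
We shall have to replace a subspace over $K$ by one over $\F_p$. The argument below is Kempf's \cite{kempf}; it was applied to slice rank in \cite{derksen, KP}. We give the proof because we need a single subspace for a whole family of polynomials.

\begin{lemma}\label{lemma:descent}
Let $\mathcal F$ be a set of homogeneous polynomials in $\F_p[y_1,\ldots,y_N]$, with degrees between $1$ and $D$. If they all vanish on a subspace $L \leq K^N$ of codimension $c$, then they all vanish on a subspace of $\F_p^N$ of codimension at most $D^2c$.
\end{lemma}
\begin{proof}
Let $F$ be a finite field over which $L$ is defined, and let $U$ be the space of linear forms with coefficients in $F$. A \emph{weighting} is a function $w : U\setminus\{0\} \to \mathbb R$ of the form
\[ w\Big(\sum_i c_i\ell_i\Big) = \min\{w_i : c_i \neq 0\} \]
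for some basis $\ell_1,\ldots,\ell_N$ of $U$, which we call \emph{adapted} to $w$, and some reals $w_i$. The dimensions of the subspaces $U_a := \{0\} \cup \{\ell : w(\ell) \geq a\}$ determine the multiset of the $w_i$, so $\|w\|^2 := \sum_i w_i^2$ depends only on $w$.

Call $w$ \emph{admissible} if each $f \in \mathcal F$ is a linear combination of products $m_1\cdots m_r$ of non-zero linear forms with $\sum_i w(m_i) \geq 1$. Equivalently, when $f$ is written in any one adapted basis, each monomial that occurs has total weight at least $1$. Every $f \in \mathcal F$ lies in the ideal generated by $L^\perp$. So if we extend a basis of $L^\perp$ to one of $U$, and give weight $1$ to the former elements and $0$ to the rest, we obtain an admissible weighting with $\|w\|^2=c$.

For each basis, the admissible vectors $(w_i)$ form a closed convex subset of $\mathbb R^N$. There are finitely many bases, so there is an admissible $w$ of least norm. It is unique: any two flags have a common adapted basis, and in that basis the midpoint of two distinct minimisers would be admissible and of smaller norm.

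The Frobenius automorphism, acting on coefficients, fixes each member of $\mathcal F$. It therefore permutes the admissible weightings, preserving norms, and so fixes $w$. It follows that $U_{1/D}$ is Frobenius-stable, and hence has a basis of forms with coefficients in $\F_p$. Its dimension is at most $D^2\|w\|^2 \leq D^2c$. Finally, a monomial of degree at most $D$ and weight at least $1$ has a factor in $U_{1/D}$. Thus every $f \in \mathcal F$ vanishes on the common kernel of the forms in $U_{1/D}$.
\end{proof}

\section{The case of bounded degree}\label{section:bounded}

The following proposition lowers the order of all the relevant functions at once.

\begin{proposition}\label{prop:lower}
Let $V$ be a finite vector space over $\F_p$, let $A \subset V$ have density at least $\alpha>0$, and let $j \geq 1$. There is a subspace $V' \leq V$ of codimension at most $2j^3(2j^2)^j\log_p(1/\alpha)$ such that every $P : V \to \F_p$ of order at most $j$ that vanishes on $A-A$ has order at most $j-1$ on $V'$.
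\end{proposition}

\begin{proof}
Let $e \geq 1$ be least with $q := p^e \geq j^2$, and note that $2^e \leq 2j^2$. Fix a basis $\theta_1,\ldots,\theta_e$ of $\F_q$ over $\F_p$, and write $V_q = V\otimes\F_q$ and $V_K = V \otimes K$. We identify $V_K^j$ with $K^N$, where $N = j\dim V$.

\emph{Cubes as points over $\F_q$.} Each $h=(h_1,\ldots,h_j) \in V_q^j$ can be written uniquely in the form
\[ h_i = \sum_{a=1}^e \theta_a h_{i,a}, \qquad h_{i,a} \in V. \]
Call $h$ \emph{good} if the $je$ vectors $h_{i,a}$ span a cube in $A$. By Lemma \ref{lemma:cubes}, the good points have density at least $\alpha^{2^{je}}$ in $V_q^j$.

Let $P$ be as in the statement, and let $T_P$ be the $K$-multilinear extension of $d^jP$ to $V_K^j$. For $I \subset [j]$ and $h,h' \in V_K^j$, write $T_P(h_I,h'_{I^c})$ for the value of $T_P$ with $h_i$ in position $i$ for $i \in I$, and $h'_i$ in position $i$ for $i \notin I$. We claim that
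\begin{equation}\label{eqn:mixed}
T_P(h_I,h'_{I^c}) = 0 \qquad \text{for all $I \subset [j]$ and all good $h,h'$.}
\end{equation}
By multilinearity it is enough to show, for any $a_1,\ldots,a_j \in [e]$, that $d^jP$ vanishes at the tuple whose $i$th entry is $h_{i,a_i}$ for $i \in I$ and $-h'_{i,a_i}$ for $i \notin I$. Let $x$ and $x'$ be base points of the two cubes, and evaluate the $j$-fold difference at $x-x'$. The result is an alternating sum of the values
\[ P\Big(\Big(x+\sum_{i \in S}h_{i,a_i}\Big) - \Big(x'+\sum_{i \in S'}h'_{i,a_i}\Big)\Big), \qquad S \subset I,\ S' \subset I^c. \]
Each argument lies in $A-A$, so each value is zero, and \eqref{eqn:mixed} follows.

\emph{A variety containing the cubes.} For $I \subset [j]$, let $M_I \leq V_K^{\otimes I}$ be the span of the tensors $\bigotimes_{i \in I}h_i$ with $h$ good, where $M_\emptyset = K$. Define
\[ X = \Big\{ h \in V_K^j : \bigotimes_{i \in I}h_i \in M_I \text{ for every } I \subset [j] \Big\}. \]
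This variety does not depend on $P$. It is defined by polynomials of degree at most $j$, and it contains every good point. If $c$ is its codimension, Lemma \ref{lemma:count} gives
\[ \alpha^{2^{je}} \leq (j/q)^c \leq p^{-c/2}, \]
and therefore
\begin{equation}\label{eqn:codim}
c \leq 2(2j^2)^j\log_p(1/\alpha).
\end{equation}

Now $T_P(h_I,h'_{I^c})$ is a bilinear function of the pair of tensors $\bigotimes_{i \in I}h_i$ and $\bigotimes_{i \notin I}h'_i$. By \eqref{eqn:mixed}, this bilinear function vanishes on $M_I \times M_{I^c}$. Hence, for all $h,h' \in X$,
\[ T_P(h-h') = \sum_{I \subset [j]}(-1)^{j-|I|}\,T_P(h_I,h'_{I^c}) = 0. \]

\emph{Finding the subspace.} Regarded as polynomials on $K^N$, the $T_P$ are homogeneous of degree $j$ with coefficients in $\F_p$, and we have just seen that they vanish on $X-X$. By Lemmas \ref{lemma:tangent} and \ref{lemma:descent}, they all vanish on a subspace $L' \leq V^j$ of codimension at most $j^2c$.

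Let $V'$ consist of those $v \in V$ for which each of the $j$ vectors $(0,\ldots,0,v,0,\ldots,0)$ lies in $L'$. Then $V'$ has codimension at most $j^3c$, and $(V')^j \subset L'$. Thus every $d^jP$ vanishes on $(V')^j$, and \eqref{eqn:codim} gives the stated bound.
\end{proof}

\subsection*{Iterating}
Passing to a subspace costs nothing in density, which is why the bound remains linear.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\mathcal P$ be the set of polynomials of degree at most $D$ that vanish on $A-A$. We construct subspaces $\F_p^n = V_D \geq V_{D-1} \geq \cdots \geq V_0$ and sets $A_j \subset V_j$ of density at least $\alpha$ in $V_j$, such that $A_j-A_j \subset A-A$ and every member of $\mathcal P$ has order at most $j$ on $V_j$.

Start with $A_D=A$. Given $V_j$ and $A_j$ with $j \geq 1$, let $V_{j-1}$ be the subspace provided by Proposition \ref{prop:lower}. By averaging, $A_j$ has density at least $\alpha$ on some coset $x+V_{j-1}$, and we put $A_{j-1} = (A_j-x)\cap V_{j-1}$.

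Every member of $\mathcal P$ is constant on $V_0$ and vanishes at $0 \in A-A$, so $V_0 \subset \cl_D(A-A)$. The codimension of $V_0$ is at most
\[ \sum_{j=1}^D 2j^3(2j^2)^j\log_p(1/\alpha) \leq C_D\log_p(1/\alpha). \qedhere \]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:AB}]
There is a $t$ for which $A' := A \cap (t-B)$ has density at least $\alpha\beta$, and then $t+A'-A' \subset A+B$. Closure preserves inclusions and commutes with translations, so the result follows from Theorem \ref{thm:main} applied to $A'$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:xor}]
One of the product sets contains $(x,z+x)$ for all $x$ in some set $A$ of density at least $2^{-r}$. It then contains $(x,z+x')$ for all $x,x' \in A$, so the polynomial $f(z+\cdot)-1$ vanishes on $A-A$. Now apply Theorem \ref{thm:main}.
\end{proof}

\section{Degrees below the size of the field}\label{section:large}

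When $D<q$ we can apply Lemma \ref{lemma:count} to $A$ itself, and there is no need for cubes. The polynomials are then not homogeneous, so we need a substitute for Lemma \ref{lemma:tangent}. The idea is to translate a variety until it degenerates to a subgroup. It goes back to Peterzil and Steinhorn \cite{PS}, and was carried out over algebraically closed fields by Kamensky, Starchenko and Ye \cite{KSY}. We give a direct argument, modelled on the proof of Borel's fixed point theorem.

\begin{proof}[Proof of Theorem \ref{thm:large}]
Let $M$ be the space of polynomials of degree at most $D$ in $K[x_1,\ldots,x_n]$. The group $K^n$ acts on $M$ by $\tau_uf(x) = f(x+u)$. For a subspace $N \leq M$ write $Z(N) \subset K^n$ for its zero set, so that $Z(\tau_uN) = Z(N)-u$.

Let $N_0$ and $\mathcal P$ be the spaces of members of $M$ that vanish on $A$ and on $A-A$, respectively, and put $s = \dim Z(N_0)$. By Lemma \ref{lemma:count} we have $\alpha \leq (D/q)^{n-s}$, that is, $n-s \leq \kappa$.

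In the Grassmannian of subspaces of $M$ of dimension $\dim N_0$, let $\mathcal Y$ be the set of those $N$ for which
\begin{itemize}
\item[(a)] $Z(N)$ contains $0$ and has dimension at least $s$ there;
\item[(b)] $P(x-y) \in N \otimes M+M \otimes N$ for every $P \in \mathcal P$.
\end{itemize}
Here $M \otimes M$ is viewed as a space of polynomials in $(x,y)$. Condition (a) is closed, by upper semicontinuity of local fibre dimension. Condition (b) says that certain fixed bilinear forms on $M^*$ vanish on $N^\perp \times N^\perp$, so it is closed too. It is also invariant under translation, since $P(x-y)$ is.

The space $N_0$ satisfies (b). Indeed, $(M/N_0)\otimes(M/N_0)$ embeds in the space of functions on $A \times A$, and $P(x-y)$ vanishes there. Translating $N_0$ by a point of a component of $Z(N_0)$ of dimension $s$ therefore gives a member of $\mathcal Y$. So $\mathcal Y$ is non-empty and projective.

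Choose $N \in \mathcal Y$ whose orbit $O$ under translation has the least dimension. The boundary of $O$ is a union of orbits of smaller dimension, and so does not meet $\mathcal Y$. Thus $O \cap \mathcal Y$ is projective. On the other hand $O$ is affine, being the quotient of the commutative affine group $K^n$ by a subgroup scheme. Hence $O \cap \mathcal Y$ is finite.

Let $Y$ be a component of $Z(N)$ through $0$ of dimension at least $s$. For each $y \in Y$ the translate $\tau_yN$ again satisfies (a) and (b). The map $y \mapsto \tau_yN$ thus sends the irreducible variety $Y$ into a finite set, and so is constant. It follows that the identity component $H$ of the stabiliser of $N$ contains $Y$, and so has dimension at least $s$.

The set $Z(N)$ is $H$-invariant and contains $0$, so it contains $H$. By (b), every $P \in \mathcal P$ vanishes on $Z(N)-Z(N)$, and in particular on $H$. This proves (1).

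Suppose now that $q=p$, so that $D<p$. Let $\partial_u$ denote differentiation in the direction $u$. On $M$ we have $\tau_u = \exp(\partial_u)$ and $\partial_u = \log\tau_u$, where both series terminate before any denominator is divisible by $p$. The stabiliser of $N$ is therefore $\{u : \partial_uN \subset N\}$, and so $H$ is a linear subspace.

If a polynomial over $\F_p$ of degree at most $D$ vanishes on $A-A$, then it vanishes on $H$. Hence so do all its homogeneous components, and its constant term is zero. Applying Lemma \ref{lemma:descent} to the family of all such components proves (2).
\end{proof}

\section{From closures to sumsets}\label{section:absorb}

Proposition \ref{prop:absorb} is a short combination of two standard tools. One is the method of leading monomials, as used in \cite{ARS, NW}. The other is the following case of Talagrand's inequality \cite[Theorem 3.1.1]{talagrand}. Let $\mathcal D \subset \{0,1\}^n$ have density $\alpha>0$, and let $\rho(x)$ be the minimum over $y,y' \in \mathcal D$ of the number of $i$ with $x_i \notin \{y_i,y_i'\}$. Then
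\begin{equation}\label{eqn:talagrand}
\E_x\, 2^{\rho(x)} \leq \alpha^{-2}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:absorb}]
For $I \subset [n]$ let $t_I = \prod_{i \notin I}(1+x_i)$, the indicator function of the span of the basis vectors $e_i$ with $i \in I$. These functions form a basis for the $\F_2$-valued functions on $\F_2^n$. Under convolution modulo $2$, we have $t_I*t_J = t_{I \cup J}$ if $I$ and $J$ are disjoint, and $t_I*t_J=0$ otherwise.

Order the sets $I$ lexicographically by the pair $(|I|,\sum_{i \in I}2^i)$. The \emph{leading set} of a non-zero function is the first $I$ for which $t_I$ occurs in its expansion. The pair is additive over disjoint unions. So if $f$ and $g$ have disjoint leading sets $I$ and $J$, then $f*g$ is non-zero with leading set $I \cup J$.

Let $\mathcal D$ be the family of leading sets of the non-zero functions supported on $A$. These functions, with $0$, form a space of dimension $|A|$, so $\mathcal D$ has density $\alpha$. Moreover $\mathcal D$ is closed under taking subsets. Indeed, $x_it_I$ equals $t_I+t_{I\setminus\{i\}}$ if $i \in I$, and $0$ otherwise. So if $f$ has leading set $I \ni i$, then $x_if$ has leading set $I\setminus\{i\}$, and it is still supported on $A$.

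By \eqref{eqn:talagrand}, more than half of all subsets of $[n]$ have $\rho \leq \log_2(2/\alpha^2)$. Choose a set such that both it and its complement have this property. Each of the two is covered by two members of $\mathcal D$, apart from at most $\log_2(2/\alpha^2)$ elements. Passing to subsets, we obtain four disjoint members of $\mathcal D$ whose union omits at most $2\log_2(2/\alpha^2) \leq D$ elements.

The convolution $P$ of four corresponding functions is non-zero and supported on $4A$. It involves only $t_I$ with $|I| \geq n-D$, so it has degree at most $D$. Fix $w$ with $P(w) \neq 0$.

Let $z \in \cl_D(S)$. The polynomial $y \mapsto P(y+z+w)$ is non-zero at $z$, and hence at some $y \in S$. Then $y+z+w \in 4A$, and so $z+w \in S+4A$.
\end{proof}

\section{Concluding remarks}\label{section:remarks}

\subsection*{The number of summands}
Theorem \ref{thm:main} has content because the number of summands is smaller than the degree. If $k \geq D$, then taking differences shows that $\cl_D(kA)$ is simply the affine span of $kA$.

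With two summands, the constant must grow with $D$. Let $A_0 \subset \F_2^D$ be a niveau set as in \cite{green}, and let $A = A_0^m$, which has density at least $4^{-m}$. Then $A+A$ is defined by equations of degree at most $D$, so it equals its closure. Projecting to each factor shows that any affine subspace it contains has codimension at least $cm\sqrt D$. Thus the best constant in Theorem \ref{thm:main} is at least $c\sqrt D$, even when $\log(1/\alpha)$ is much larger than $D$. We know of no such obstruction with three summands.

\begin{question}
Is there a $k$ such that, for all $D$ and all $A \subset \F_2^n$ of density $\alpha$, the set $\cl_D(kA)$ contains an affine subspace of codimension at most $D^{o(1)}\log(2/\alpha)$?
\end{question}

By Proposition \ref{prop:absorb}, a positive answer would give Conjecture \ref{conj:PB} with $\log^{1+o(1)}(2/\alpha)$ in place of $\log(2/\alpha)$.

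\subsection*{Where the loss occurs}
The only step in the proof of Theorem \ref{thm:main} that costs more than a power of $D$ is Lemma \ref{lemma:cubes}. Cubes are there to produce a variety of small codimension, and over $\F_2$ the equations satisfied by $A$ need not do this, since they can force $x_i^2=x_i$. Theorem \ref{thm:large} shows that, once such a variety is available, the geometry loses nothing that depends on the degree.

\subsection*{Small doubling}
For $p=2$, the main theorem of \cite{GGMT} places a polynomially dense part of any set of small doubling inside a coset of comparable size. Combining this with Theorem \ref{thm:main}, if $|A+A| \leq \lambda|A|$ then $\cl_D(A+A)$ contains a subspace of size at least $(2\lambda)^{-O_D(1)}|A|$.

\end{document}
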